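\documentclass[draftcls,onecolumn,romanappendices]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\EJ}{E_{\mathrm J}}
\newcommand{\EM}{E_{\mathrm J}^{\mathrm M}}
\newcommand{\Estar}{E_{\mathrm J}^{\star}}
\newcommand{\Es}{E_{\mathrm s}}
\newcommand{\Ex}{E_{\mathrm x}}
\newcommand{\Er}{E_{\mathrm r}}
\newcommand{\Eex}{E_{\mathrm{ex}}}
\newcommand{\EE}{\mathbb E}
\newcommand{\cX}{\mathcal X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\bv}{\boldsymbol v}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\by}{\boldsymbol y}

\begin{document}

\title{The Source-Channel Error Exponent Beyond the Random-Coding Range: Two Sharp Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

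\begin{abstract}
This paper considers joint source-channel codes whose composition depends on the class of the source message, at rates where expurgation matters. Two classes are known to attain every chord of Gallager's channel function whose end points $\rho_1,\rho_2$ lie in $[0,1]$. Continuing this function by the expurgated function for $\rho>1$, we show that two classes attain the chord whenever $\rho_1\rho_2\le1$. For every other pair of distinct end points, there is a system in which no code attains it. For every discrete memoryless system, a multi-class code attains $4/5$ of the exponent given by the full concave hull, and the constant $4/5$ is best possible. The new exponents can be almost twice the known ones. The converse also shows that Csisz\'ar's upper bound on the source-channel reliability function is not always tight.
\end{abstract}

\section{Introduction}

The best input distribution for a channel code depends on the rate, and a source-channel code operates at many rates at once. Csisz\'ar \cite{Csis80} exploited this by giving each source type its own codeword composition. In dual form, the effect is to replace Gallager's function $E_0(\rho)$ by its concave hull on $[0,1]$ \cite{Zhong06}. Tauste Campo \emph{et al.} \cite{Tauste14} proved that two classes of messages, one for each end point of a chord of $E_0$, are enough to attain this hull.

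Less is known at low rates, where expurgation improves on random coding. Csisz\'ar \cite{Csis82} obtained two expurgated exponents. The first uses a single composition. The second lets the composition vary, but protects each codeword against competitors of arbitrary composition. Whether a partition into classes can improve the expurgated exponent is listed as open in \cite{Moeini25}, following \cite{Csis82,Scarlett17}. Ideally, the best composition could be used at every rate without any penalty for errors between classes. More ambitiously, Csisz\'ar's upper bound \cite{Csis80}, the minimum over rates of the sum of the source and channel reliability functions, might always be tight.

In this paper we determine how far this ideal can be realized. We extend the two-class theorem of \cite{Tauste14} from the square $\rho_1,\rho_2\le1$ to the region $\rho_1\rho_2\le1$, and we prove that this region cannot be enlarged. Outside it, errors between classes can be unavoidable. We show that they cost at most one fifth of the exponent, and that they can cost this much. In particular, partitioning does improve the expurgated exponent, and Csisz\'ar's upper bound is not tight in general.

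Section~\ref{sec:model} fixes the notation, and Section~\ref{sec:prev} recalls the known exponents. Section~\ref{sec:main} contains the new bounds, their converses and an example. Section~\ref{sec:concl} lists what remains open. The proofs are given in the appendices.

\section{System Model and Definitions}\label{sec:model}

A memoryless source with distribution $P$, positive on a finite alphabet $\cV$, emits a message $\bv\in\cV^k$. The codeword $\bx(\bv)\in\cX^n$ is sent over a memoryless channel $W$ with finite alphabets $\cX$ and $\mathcal Y$. We write $\epsilon$ for the probability that the decoder does not recover $\bv$, and we assume that $k/n\to t>0$. The reliability function $\EJ$ is the supremum of all $E$ such that some sequence of codes has $\epsilon\le e^{-nE+o(n)}$. Logarithms are natural, and $[x]^+=\max\{x,0\}$.

The source is described by
\begin{equation}
\Es(\rho)\triangleq(1+\rho)\log\sum_vP(v)^{\frac1{1+\rho}},\qquad
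e(R)\triangleq\sup_{\rho\ge0}\{\rho R-t\Es(\rho)\}.
\end{equation}
Thus $e(R)$ is the source reliability function, with rate and exponent measured per channel use. For $0<s<1$ let
\begin{equation}
d_s(x,\bar x)\triangleq-\log\sum_yW(y|x)^{1-s}W(y|\bar x)^s,
\end{equation}
and let $d\triangleq d_{1/2}$ be the Bhattacharyya distance. Gallager's channel functions \cite{Gall68} are
\begin{align}
E_0(\rho,Q)&\triangleq-\log\sum_y\Bigl(\sum_xQ(x)W(y|x)^{\frac1{1+\rho}}\Bigr)^{1+\rho},\\
\Ex(\rho,Q)&\triangleq-\rho\log\sum_{x,\bar x}Q(x)Q(\bar x)e^{-d(x,\bar x)/\rho}.
\end{align}
They agree at $\rho=1$, and we join them into one function,
\begin{equation}
F(\rho,Q)\triangleq\begin{cases}E_0(\rho,Q),&0\le\rho\le1,\\ \Ex(\rho,Q),&\rho\ge1.\end{cases}
\end{equation}
An omitted argument $Q$ means that the function is maximized over $Q$. The random-coding and expurgated exponents are
\begin{equation}
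\Er(R)\triangleq\max_{0\le\rho\le1}\{F(\rho)-\rho R\},\qquad
\Eex(R)\triangleq\sup_{\rho\ge1}\{F(\rho)-\rho R\}.
\end{equation}
Both are lower bounds on the channel reliability function $E(R)$.

For $0\le\rho_1\le\rho_2$ and $\theta\in[0,1]$, we put $\rho_0\triangleq\theta\rho_1+(1-\theta)\rho_2$ and define the \emph{chord exponent}
\begin{equation}\label{eq:chord}
\Gamma(\rho_1,\rho_2,\theta)\triangleq\theta F(\rho_1)+(1-\theta)F(\rho_2)-t\Es(\rho_0).
\end{equation}

\section{Previous Work: Random-Coding and Expurgated Exponents}\label{sec:prev}

Csisz\'ar \cite{Csis80} proved that
\begin{equation}\label{eq:csis}
\EJ^{\mathrm r}\triangleq\min_R\{e(R)+\Er(R)\}\;\le\;\EJ\;\le\;\inf_R\{e(R)+E(R)\}.
\end{equation}
By \cite{Zhong06}, $\EJ^{\mathrm r}$ is the maximum of \eqref{eq:chord} over all chords with $\rho_1,\rho_2\in[0,1]$. Each of these chords is attained by two classes with product distributions \cite[Th.~2, Cor.~1]{Tauste14}, and the average error probability of such ensembles has no larger exponent \cite[Th.~3]{Tauste14}.

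The two expurgated exponents of \cite{Csis82} can be written as (see \cite{Moeini25})
\begin{align}
\EJ^{\mathrm{ex},1}&\triangleq\sup_{\rho\ge1}\{\Ex(\rho)-t\Es(\rho)\},\label{eq:ex1}\\
\EJ^{\mathrm{ex},2}&\triangleq\min_R\Bigl\{e(R)+\max_Q\Eex'(Q,R)\Bigr\},\label{eq:ex2}
\end{align}
where
\begin{equation}
\Eex'(Q,R)\triangleq\min_{P_{X\bar X}:\,P_X=Q,\ I(X;\bar X)\le R}\bigl\{\EE\,d(X,\bar X)+I(X;\bar X)-R\bigr\}
\end{equation}
leaves the distribution of $\bar X$ unconstrained. Scarlett \emph{et al.} \cite{Scarlett17} rederived both exponents by type-by-type expurgation. Moeini and Guill\'en i F\`abregas showed that two classes attain \eqref{eq:ex2} \cite{Moeini25}, and they gave a single ensemble that attains the random-coding and the expurgated exponents \cite{Moeini26}. To our knowledge, these are the best general exponents available.

If the best composition could be used at every rate, one would obtain
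\begin{equation}\label{eq:star}
\Estar\triangleq\min_R\bigl\{e(R)+\max\{\Er(R),\Eex(R)\}\bigr\}=\sup_{\rho_1,\rho_2,\theta}\Gamma(\rho_1,\rho_2,\theta).
\end{equation}
The equality is the duality of \cite{Zhong06} on the whole half-line. Indeed, let $\bar F$ be the concave hull of $F$ on $[0,\infty)$. The function $e(R)+\bar F(\rho)-\rho R$ is continuous, convex in $R\in[0,t\log|\cV|]$ and concave in $\rho$. Since $\max_R\{\rho R-e(R)\}=t\Es(\rho)$, the minimax theorem gives $\Estar=\sup_\rho\{\bar F(\rho)-t\Es(\rho)\}$. Finally, $\bar F$ is the supremum of the chords of $F$ \cite[Cor.~17.1.5]{Rock70}. Note that $\Estar$ does not exceed the upper bound in \eqref{eq:csis}.

\section{An Achievable Exponent and Its Limits}\label{sec:main}

\subsection{Main Results}

Rank the messages in order of decreasing probability. Given rates $0=R_0<R_1<\dots<R_N$, put $M_0=0$ and $M_i=\lfloor e^{nR_i}\rfloor$. \emph{Level} $i$ consists of the messages whose rank lies in $(M_{i-1},M_i]$. An \emph{assignment} consists of these rates, real numbers $c_i\le e(R_{i-1})$, a time-sharing distribution $P_U$ on a finite set, and a conditional composition $Q^{(i)}(x|u)$ for each level. Levels with the same composition form a \emph{class}.

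Let $\mathcal P_{ij}$ be the set of distributions $P_{UX\bar XY}$ with marginals $P_{UX}=P_U\times Q^{(i)}$ and $P_{U\bar X}=P_U\times Q^{(j)}$, such that $W(Y|X)W(Y|\bar X)>0$ almost surely and
\begin{align}
I(X;\bar X|U)&\le\min\{R_i,R_j\},\label{eq:pack}\\
\EE\log\frac{W(Y|\bar X)}{W(Y|X)}&\ge(c_j+R_j)-(c_i+R_i).\label{eq:dec}
\end{align}
With the convention $\min\emptyset=\infty$, define
\begin{equation}\label{eq:Eij}
E_{ij}\triangleq c_i+\min_{\mathcal P_{ij}}\Bigl\{D(P_{Y|UX}\|W|P_{UX})+\bigl[I(\bar X;X,Y|U)-R_j\bigr]^+\Bigr\}.
\end{equation}

\begin{thm}\label{thm:general}
Let $\EM$ be the supremum of $\min\{e(R_N),\min_{i,j}E_{ij}\}$ over all assignments. Then $\EJ\ge\EM$.
\end{thm}
\begin{IEEEproof}
See Appendix~\ref{app:general}.
\end{IEEEproof}

The proof uses Csisz\'ar's packing argument \cite{Csis80} and the error analysis of Csisz\'ar and K\"orner \cite{CK81}. The bound retains the compositions of both levels, and the next two theorems depend on choosing these compositions jointly.

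\begin{thm}\label{thm:two}
Let $0\le\rho_1\le\rho_2$ satisfy $\rho_1\rho_2\le1$ or $\rho_1=\rho_2$. For all $\theta\in[0,1]$ and all distributions $Q_1,Q_2$,
\begin{equation}\label{eq:two}
\EM\ge\theta F(\rho_1,Q_1)+(1-\theta)F(\rho_2,Q_2)-t\Es(\rho_0).
\end{equation}
Two classes suffice: the messages up to a certain rank have composition $Q_2$, and the others have composition $Q_1$. In particular, $\EJ\ge\Gamma(\rho_1,\rho_2,\theta)$.
\end{thm}
\begin{IEEEproof}
See Appendix~\ref{app:two}.
\end{IEEEproof}

For $\rho_2\le1$, \eqref{eq:two} is the exponent of \cite[Th.~2]{Tauste14}, and for $\rho_1=\rho_2\ge1$ it gives \eqref{eq:ex1}. The chords with $\rho_1<1<\rho_2$ are new. The exponent \eqref{eq:ex2} is also covered by Theorem~\ref{thm:general}. For constant $U$, Lemma~\ref{lem:Eij}(b) in Appendix~\ref{app:two} with $s=\frac12$ gives
\[
E_{ij}\ge\tfrac12\bigl(c_i+\Eex'(Q^{(i)},R_i)\bigr)+\tfrac12\bigl(c_j+\Eex'(Q^{(j)},R_j)\bigr),
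\]
and refining the levels yields \eqref{eq:ex2}. Hence $\EM\ge\max\{\EJ^{\mathrm r},\EJ^{\mathrm{ex},1},\EJ^{\mathrm{ex},2}\}$.

The next result has no restriction on the chord.

\begin{thm}\label{thm:45}
For every source, channel and transmission rate,
\begin{equation}
\EJ\ge\EM\ge\tfrac45\Estar.
\end{equation}
\end{thm}
\begin{IEEEproof}
See Appendix~\ref{app:45}.
\end{IEEEproof}

In the code behind Theorem~\ref{thm:45}, an improbable message is sent as a constant prefix followed by a word of composition $Q_1$. A probable message is sent as a word of composition $Q_2$ followed by a constant suffix, whose length grows with the probability of the message. Each constant segment lies opposite data symbols of the other kind of codeword and is chosen to be far from them. Unlike a common header that announces the class (see, e.g., \cite{Shkel15}), such a segment shortens only one of the two codewords that it separates.

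\subsection{Tightness}

Neither the range in Theorem~\ref{thm:two} nor the constant in Theorem~\ref{thm:45} can be improved. The following converse applies to all codes, not only to an ensemble.

\begin{thm}\label{thm:conv}
The following hold with $t=2$ and with channels whose zero-error capacity is zero.
\begin{enumerate}
\item[(a)] For all $0<\rho_1<\rho_2$ with $\rho_1\rho_2>1$, there are a source, a channel and $\theta\in(0,1)$ such that $\EJ<\Gamma(\rho_1,\rho_2,\theta)$.
\item[(b)] For every $\gamma>4/5$, there are a source and a channel such that
\begin{equation}
\EJ<\gamma\min_R\{e(R)+\Eex(R)\}\le\gamma\Estar.
\end{equation}
\end{enumerate}
\end{thm}
\begin{IEEEproof}
See Appendix~\ref{app:conv}.
\end{IEEEproof}

\begin{cor}\label{cor:main}
For $0\le\rho_1<\rho_2$, the inequality $\EJ\ge\Gamma(\rho_1,\rho_2,\theta)$ holds for all systems and all $\theta$ if and only if $\rho_1\rho_2\le1$. The infimum of $\EJ/\Estar$ over all systems with $0<\Estar<\infty$ equals $4/5$. The upper bound in \eqref{eq:csis} is strict for some systems.
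\end{cor}

\subsection{Example: a channel with two groups of inputs}\label{sec:ex}

One family of systems gives both the converse and the gain over the known exponents. Like the channel in \cite[Fig.~5.6.5]{Gall68}, it has one group of inputs suited to high rates and another suited to low rates. Here the two groups can also be confused with each other.

Fix $\rho_0>0$, $0<\rho_1<\rho_2$ with $\rho_2>1$, and $1<r<\rho_2/\rho_1$. Put
\begin{equation}
f_1\triangleq\rho_1r,\qquad f_2\triangleq\rho_2,\qquad\kappa\triangleq\frac{1+f_1}{1+\rho_1}\in(1,r),
\end{equation}
and let $L$ be the affine function with $L(\rho_1)=f_1$ and $L(\rho_2)=f_2$. Since $f_1<f_2$, it is increasing. For a large integer $q$, let $\cA,\cA',\cB$ be disjoint sets of sizes $\lceil q^\kappa\rceil$, $\lceil q^{r-\kappa}\rceil$ and $q$. The input alphabet is the union of $\cX_1=\cA\times\cA'$ and $\cX_2=\cB$. The output alphabet is $\{*\}\cup(\cA\times\cB)\cup\cX_1$, and the nonzero transition probabilities are
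\begin{equation}\label{eq:W}
\begin{aligned}
x=(a,a')\in\cX_1:&\quad W(*|x)=q^{-f_1},\quad W((a,b)|x)=q^{-\kappa}\ \ (b\in\cB),\\
&\quad W(x|x)=1-q^{-f_1}-q^{1-\kappa};\\
b\in\cX_2:&\quad W(*|b)=q^{-f_2},\quad W((a,b)|b)=(1-q^{-f_2})/|\cA|\ \ (a\in\cA).
\end{aligned}
\end{equation}
Every input can produce the erasure $*$, so the zero-error capacity is zero. The source has $\cV=\{0,1,\dots,q\}$ and $P(v)=q^{-(1+\rho_0)}$ for $v\ne0$, and we set $t=2$.

\begin{lem}\label{lem:ex}
As $q\to\infty$ with the other parameters fixed, the following hold.
\begin{enumerate}
\item[(a)] If $\rho_0=\theta\rho_1+(1-\theta)\rho_2$ with $\theta\in[0,1]$, then $\Gamma(\rho_1,\rho_2,\theta)\ge L(\rho_0)\log q-O(1)$.
\item[(b)] Each of $\EJ^{\mathrm{ex},1}$, $\Er(0)$ and $\max_Q\Eex'(Q,0)$ is at most $\max\{\rho_0,f_1,\kappa\}\log q+O(1)$.
\item[(c)] Let $\hat E\triangleq\limsup_{q\to\infty}\EJ/\log q$. Either $\hat E\le f_1$, or there are $R,\lambda_-,\lambda_+\in[0,1]$ such that
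\begin{align}
\hat E+(\rho_1-\rho_0)R&\le f_1-(f_1-\rho_1)\lambda_-,\label{eq:c1}\\
\hat E+(\rho_2-\rho_0)R&\le f_2-(f_2-f_1)(1-\lambda_+),\label{eq:c2}\\
\hat E+(1-\rho_0)R&\le\kappa+f_2\lambda_-+f_1(1-\lambda_+).\label{eq:c3}
\end{align}
\end{enumerate}
\end{lem}
\begin{IEEEproof}
See Appendix~\ref{app:conv}.
\end{IEEEproof}

Take $\rho_2=m^2$, $f_1=\rho_0=m$ and $\rho_1\le1$, where $m\ge2$. Then $\kappa\le m+1$ and $L(m)\ge2m^2/(m+1)$. Since $e(0)=0$, part (b) shows that
\begin{equation}
\max\{\EJ^{\mathrm r},\EJ^{\mathrm{ex},1},\EJ^{\mathrm{ex},2}\}\le(m+1)\log q+O(1).
\end{equation}
The same bound holds if the better of $\Er(R)$ and $\max_Q\Eex'(Q,R)$ is used separately at each rate.

For $\rho_1=m^{-2}$, Theorem~\ref{thm:two} gives $\EJ\ge L(m)\log q-O(1)$. The ratio of this exponent to the best known one is at least $2m^2/(m+1)^2-o(1)$, which approaches $2$ for large $m$. Moreover, adding \eqref{eq:c1} and \eqref{eq:c2} with weights $\theta$ and $1-\theta$ gives $\hat E\le L(m)$. Hence $\EJ/\log q\to L(m)$, and the two-class code is asymptotically optimal among all codes.

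For $\rho_1=1$, the chord lies entirely in the expurgated range. Theorem~\ref{thm:45} then improves on the known exponents by a factor of at least $\frac85m^2/(m+1)^2-o(1)$. Thus partitioning does improve the expurgated exponent.

\section{Conclusions}\label{sec:concl}

Two classes attain a chord of Gallager's functions for all systems exactly when its end points satisfy $\rho_1\rho_2\le1$ or coincide. For the remaining chords, the worst-case price of separating the classes is exactly one fifth of the exponent. These results do not determine $\EJ$ for every system, a problem that contains that of the channel reliability function. We also do not know the best constant in Theorem~\ref{thm:45} when $\Estar$ is replaced by the upper bound in \eqref{eq:csis}, except that it is at most $4/5$. Finally, our proof of Theorem~\ref{thm:45} uses an unbounded number of classes, and we have not shown that this is necessary.

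\appendices

\section{Proof of Theorem~\ref{thm:general}}\label{app:general}

We use the standard estimates on types \cite[Ch.~2]{CK11}. Fix an assignment. For each $n$, choose a sequence $\bu$ whose type tends to $P_U$, and conditional types given $\bu$ that tend to $Q^{(1)},\dots,Q^{(N)}$. For each $i$, draw $2M_i$ words independently and uniformly from the $i$th conditional type class. Repeated words are counted with multiplicity.

For a drawn word $\bx$, a level $j$ and a joint type $\mathsf P$ of $(U,X,\bar X)$, let $K(\bx,j,\mathsf P)$ be the number of other words $\bar\bx$ drawn for level $j$ such that $(\bu,\bx,\bar\bx)$ has type $\mathsf P$. Its mean is at most $2M_j(n+1)^{|\mathcal U||\cX|}e^{-nI_{\mathsf P}(X;\bar X|U)}$. There are polynomially many types. By Markov's inequality, there is a sequence $\eta_n=O(\log n/n)$ such that each word satisfies
\begin{equation}\label{eq:K}
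K(\bx,j,\mathsf P)\le e^{n(R_j-I_{\mathsf P}(X;\bar X|U)+\eta_n)}\quad\text{for all }j\text{ and }\mathsf P
\end{equation}
with probability at least $1-1/(4N)$. For each level, the probability that more than half of its words violate \eqref{eq:K} is then at most $1/(2N)$. We can therefore fix a realization and keep, for every $i$, $M_i$ words that satisfy \eqref{eq:K}. We give these words to the messages of level $i$. Messages of rank greater than $M_N$ are counted as errors.

If the codewords of two different messages, in levels $i$ and $j$, have joint type $\mathsf P$ with $\bu$, then \eqref{eq:K} applied to each of them gives
\begin{equation}\label{eq:packn}
I_{\mathsf P}(X;\bar X|U)\le\min\{R_i,R_j\}+\eta_n.
\end{equation}

The decoder maximizes $e^{-n(c_j+R_j)}W^n(\by|\bx(\bv))$ over the messages $\bv$, where $j$ is the level of $\bv$. Suppose that a codeword $\bx$ of level $i$ is sent. An error requires a codeword $\bar\bx$ of some level $j$ such that the type of $(\bu,\bx,\bar\bx,\by)$ satisfies \eqref{eq:dec} and \eqref{eq:packn}. For a given $j$ and a given type, the number of such outputs $\by$ is at most
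\[
\min\Bigl\{e^{nH(Y|U,X)},\ e^{n(R_j-I(X;\bar X|U)+\eta_n)}e^{nH(Y|U,X,\bar X)}\Bigr\}.
\]
Each has probability $\exp\{-n(D(P_{Y|UX}\|W|P_{UX})+H(Y|U,X))\}$. Their total probability is thus at most
\[
\exp\Bigl\{-n\Bigl(D(P_{Y|UX}\|W|P_{UX})+[I(\bar X;X,Y|U)-R_j-\eta_n]^+\Bigr)\Bigr\}.
\]
Only types supported on $W(y|x)W(y|\bar x)>0$ contribute. The distributions with this support form a compact set on which all the functionals above are continuous. Every limit point of contributing types therefore lies in $\mathcal P_{ij}$. It follows that the error probability of the messages of level $i$ has exponent at least $\min_jE_{ij}-c_i$, uniformly over these messages.

It remains to bound the probability of a level. For $\rho\ge0$, the probability $p_m$ of the message of rank $m$ satisfies $mp_m^{1/(1+\rho)}\le\sum_{m'}p_{m'}^{1/(1+\rho)}=e^{k\Es(\rho)/(1+\rho)}$. Hence
\[
\sum_{m>M_i}p_m\le p_{M_i+1}^{\rho/(1+\rho)}\,e^{k\Es(\rho)/(1+\rho)}\le e^{-n\rho R_i+k\Es(\rho)}.
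\]
So the probability of level $i$ has exponent at least $e(R_{i-1})\ge c_i$, and that of the ranks beyond $M_N$ has exponent at least $e(R_N)$. Summing over the levels completes the proof.

\section{Proof of Theorem~\ref{thm:two}}\label{app:two}

We begin with two lemmas, which are also used in Appendix~\ref{app:45}. For $\sigma\ge0$, let
\begin{equation}
\Phi(\sigma,Q)\triangleq\min_{P_{XY}:\,P_X=Q}\bigl\{D(P_{Y|X}\|W|Q)+\sigma I(X;Y)\bigr\}\ge0.
\end{equation}
Parts (a) and (b) of the first lemma are standard (cf.\ \cite[Ch.~10]{CK11}), and we include their proofs for completeness.

\begin{lem}\label{lem:Phi}
Let $X\sim Q$ and $\bar X\sim\bar Q$ have any joint distribution.
\begin{enumerate}
\item[(a)] If $\bar Q=Q$ and $\rho\ge1$, then $\EE\,d(X,\bar X)+\rho I(X;\bar X)\ge\Ex(\rho,Q)$.
\item[(b)] $\Phi(\sigma,Q)\ge\min\{1,\sigma/\rho\}F(\rho,Q)$ for all $\sigma\ge0$ and $\rho>0$.
\item[(c)] If $\tau>0$ and $s=1/(1+\tau)$, then
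\[
(1+\tau)\bigl(\EE\,d_s(X,\bar X)+I(X;\bar X)\bigr)\ge\tau\Phi(1/\tau,Q)+\Phi(\tau,\bar Q).
\]
\end{enumerate}
\end{lem}
\begin{IEEEproof}
Write $D_X=D(P_{Y|X}\|W|P_X)$, and define $D_{\bar X}$ likewise.

(a) The left-hand side equals $\rho\,\EE\log\bigl[P_{X\bar X}/(Q(X)Q(\bar X)e^{-d(X,\bar X)/\rho})\bigr]$. Apply the log-sum inequality.

(b) Since divergence and information are nonnegative, it suffices to treat $\sigma=\rho$. For $\rho\le1$, apply the log-sum inequality twice to
\[
D_X+\rho I(X;Y)=\EE\log P_Y(Y)+(1+\rho)\,\EE\log\frac{P_{X|Y}(X|Y)}{Q(X)W(Y|X)^{1/(1+\rho)}}.
\]
For $\rho\ge1$, let $X'$ be a conditionally independent copy of $X$ given $Y$. The log-sum inequality and symmetry give
\[
\EE\,d(X,X')\le\EE\log\frac{P_{Y|XX'}(Y|X,X')}{\sqrt{W(Y|X)W(Y|X')}}=D_X+I(X';Y|X)=D_X+I(X;Y)-I(X;X').
\]
As $I(X;X')\le I(X;Y)$, we get $\EE\,d(X,X')+\rho I(X;X')\le D_X+\rho I(X;Y)$. Now use (a).

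(c) We may assume that $\EE\,d_s<\infty$. Given $(x,\bar x)$, let $Y$ have distribution proportional to $W(y|x)^{1-s}W(y|\bar x)^s$. Then
\[
\EE\,d_s+I(X;\bar X)=(1-s)\bigl(D_X+I(\bar X;X,Y)\bigr)+s\bigl(D_{\bar X}+I(X;\bar X,Y)\bigr).
\]
After multiplication by $1+\tau$, this is at least $\bigl(\tau D_X+I(X;Y)\bigr)+\bigl(D_{\bar X}+\tau I(\bar X;Y)\bigr)$.
\end{IEEEproof}

\begin{lem}\label{lem:Eij}
Fix an assignment and two levels $i,j$, possibly equal.
\begin{enumerate}
\item[(a)] If $\sigma_i,\sigma_j\ge0$ and $\sigma_i\sigma_j\le1$, then
\[
E_{ij}\ge\min_{l\in\{i,j\}}\Bigl\{c_l-\sigma_lR_l+\sum_uP_U(u)\Phi\bigl(\sigma_l,Q^{(l)}(\cdot|u)\bigr)\Bigr\}.
\]
\item[(b)] For $0<s<1$, let $\Delta_s$ be the minimum of $\EE\,d_s(X,\bar X)+I(X;\bar X|U)$ over all $P_{UX\bar X}$ that have the marginals prescribed in $\mathcal P_{ij}$ and satisfy \eqref{eq:pack}. Then
\[
\min\{E_{ij},E_{ji}\}\ge(1-s)(c_i-R_j)+s(c_j-R_i)+\Delta_s.
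\]
\item[(c)] If $Q^{(i)}(\cdot|u)=Q^{(j)}(\cdot|u)=Q$ on a set of values $u$ of probability $\mu$, and $\rho\ge1$, then
\[
E_{ij}\ge\mu\Ex(\rho,Q)+\tfrac12(c_i-\rho R_i)+\tfrac12(c_j-\rho R_j).
\]
\end{enumerate}
\end{lem}
\begin{IEEEproof}
Fix a distribution in $\mathcal P_{ij}$, and let $A$ be the corresponding value of \eqref{eq:Eij}, including $c_i$.

(a) Let $\Lambda$ be the claimed lower bound. Put
\begin{align*}
B_i&=c_i+D(P_{Y|UX}\|W|P_{UX}),&g_i&=I(X;Y|U)-R_i,\\
B_j&=c_j+D(P_{Y|U\bar X}\|W|P_{U\bar X}),&g_j&=I(\bar X;Y|U)-R_j,
\end{align*}
where the subscripts refer to $X$ and $\bar X$ even if $i=j$. Then $B_i+\sigma_ig_i\ge\Lambda$, $B_j+\sigma_jg_j\ge\Lambda$ and $A\ge B_i+[g_j]^+$. Since $-\EE\log W(Y|X)=D(P_{Y|UX}\|W|P_{UX})+H(Y|U)-I(X;Y|U)$, and likewise for $\bar X$, condition \eqref{eq:dec} reads $B_j+g_i\le B_i+g_j$.

Suppose that $A<\Lambda$. From $B_i+[g_j]^+<B_i+\sigma_ig_i$ we get $[g_j]^+<\sigma_ig_i$, and so $g_i>0$. From $B_j+g_i\le A<B_j+\sigma_jg_j$ we get $g_i<\sigma_jg_j$. Hence $g_i<\sigma_i\sigma_jg_i\le g_i$, a contradiction.

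(b) Dropping the positive part and using the chain rule,
\[
A\ge c_i-R_j+I(X;\bar X|U)+\EE\log\frac{P_{Y|UX\bar X}(Y|U,X,\bar X)}{W(Y|X)^{1-s}W(Y|\bar X)^s}+s\,\EE\log\frac{W(Y|\bar X)}{W(Y|X)}.
\]
The first expectation is at least $\EE\,d_s(X,\bar X)$, and the second is bounded by \eqref{eq:dec}. This proves the bound on $E_{ij}$. The bound is unchanged when $(i,j,s)$ is replaced by $(j,i,1-s)$.

(c) Lemma~\ref{lem:Phi}(a), applied for each $u$ in the given set, yields $\EE\,d+\rho I(X;\bar X|U)\ge\mu\Ex(\rho,Q)$. By \eqref{eq:pack}, $\Delta_{1/2}\ge\mu\Ex(\rho,Q)-(\rho-1)(R_i+R_j)/2$. Now use (b).
\end{IEEEproof}

We next choose the levels. Write $F_l=F(\rho_l,Q_l)$, and let $\Gamma$ be the right-hand side of \eqref{eq:two}. We may assume that $\Gamma>0$, which forces $\rho_0>0$. Put $h=t\Es(\rho_0)/\rho_0\ge0$, so that $e(R)\ge\rho_0[R-h]^+$. Given a target exponent $E>0$ and an integer $N$, define
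\begin{equation}\label{eq:grid}
\phi(R)\triangleq E-\rho_0(R-h),\qquad R_i=h+\frac{iE}{\rho_0N},\qquad c_i=\frac{(i-1)E}N,\qquad1\le i\le N.
\end{equation}
Then $c_i\le e(R_{i-1})$ and $e(R_N)\ge E$. Moreover, $\phi_i\triangleq\phi(R_i)\ge0$ and $c_i=E-E/N-\phi_i$. We call a pair of levels \emph{good} if $\min\{E_{ij},E_{ji}\}\ge E-E/N$. If for every $N$ the compositions can be chosen so that all pairs are good, then $\EM\ge E$.

We shall use the following criterion, valid for every $\rho\ge0$. Two levels $i,j$ that both use $Q$ on a set of values $u$ of probability $\mu$ form a good pair if
\begin{equation}\label{eq:same}
\mu F(\rho,Q)\ge\max\{\phi_i+\rho R_i,\ \phi_j+\rho R_j\}.
\end{equation}
For $\rho\ge1$ this follows from Lemma~\ref{lem:Eij}(c). For $\rho\le1$ it follows from Lemma~\ref{lem:Eij}(a) and $\Phi(\rho,Q)\ge F(\rho,Q)$. Finally, for every $R$ we have
\begin{equation}\label{eq:avg}
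\theta(F_1-\rho_1R)+(1-\theta)(F_2-\rho_2R)=\phi(R)+\Gamma-E.
\end{equation}

To prove the theorem, take $E=\Gamma$ and constant $U$. Give level $i$ the composition $Q_l$ for which $F_l-\rho_lR_i$ is largest, with ties resolved in favor of $l=1$. This is a threshold rule in $R_i$, and \eqref{eq:avg} gives $F_l\ge\phi_i+\rho_lR_i$. Pairs within a class are good by \eqref{eq:same}. If $\rho_1=\rho_2$, there is only one class. Otherwise $\rho_1\rho_2\le1$, and pairs from different classes are good by Lemma~\ref{lem:Eij}(a) with parameters $\rho_1$ and $\rho_2$. This completes the proof.

\section{Proof of Theorem~\ref{thm:45}}\label{app:45}

By \eqref{eq:star}, it suffices to prove that $\EM\ge\frac45\Gamma$ for every chord with $\Gamma>0$. By Theorem~\ref{thm:two}, we may assume that $\rho_1<\rho_2$, $\rho_1\rho_2>1$ and $0<\theta<1$. In particular, $\rho_2>1$ and $\rho_1<\rho_0<\rho_2$. Let $Q_l$ maximize $F(\rho_l,Q)$, and keep the notation of Appendix~\ref{app:two} with
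\[
\delta=\Gamma/5,\qquad E=4\delta,\qquad A_l=F_l-\rho_lh\quad(l=1,2).
\]
Note that $\theta A_1+(1-\theta)A_2=5\delta$.

\subsection{Cases in which one class suffices}

If $A_1\ge E$, then $F_1\ge\phi(R)+\rho_1R$ for all $R\ge h$. Giving every level the composition $Q_1$ then makes all pairs good, by \eqref{eq:same}. So assume that $A_1<4\delta$. Then
\begin{equation}\label{eq:gap}
A_2-A_1>\frac\delta{1-\theta},\qquad A_2-E=\delta+\theta(A_2-A_1)>\frac\delta{1-\theta}.
\end{equation}
Put $R^*=h+(A_2-E)/(\rho_2-\rho_0)>h$ and $\phi^*=\phi(R^*)$. Then
\begin{equation}\label{eq:Rstar}
\phi(R)+\rho_2R\le F_2\quad\text{for }R\le R^*,\quad\text{with equality at }R=R^*.
\end{equation}
If $\phi^*\le0$, then every $R_i$ is at most $R^*$, and the single composition $Q_2$ suffices. From now on assume that $\phi^*>0$.

\subsection{Choice of the segment lengths}

By \eqref{eq:avg} and \eqref{eq:Rstar},
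\begin{equation}\label{eq:F1}
F_1-\rho_1R^*=\phi^*+\delta/\theta.
\end{equation}
Hence $\nu\triangleq(\phi^*+\rho_1R^*)/F_1$ lies in $(0,1)$, and $(1-\nu)F_1=\delta/\theta$. Define
\[
\alpha\triangleq(1-\nu)F_2=\frac{F_2}{F_1}\cdot\frac\delta\theta.
\]
We first show that
\begin{equation}\label{eq:alpha}
\alpha\ge\phi^*.
\end{equation}
By \eqref{eq:Rstar} and \eqref{eq:F1}, $F_1/\rho_1-R^*>\phi^*/\rho_1>\phi^*/\rho_2=F_2/\rho_2-R^*$. Therefore $F_2A_1-F_1A_2=h(\rho_2F_1-\rho_1F_2)\ge0$. Also, \eqref{eq:F1} and $R^*>h$ give $0<\phi^*+\delta/\theta\le A_1<4\delta$. With \eqref{eq:gap}, these facts yield
\[
\frac{F_2}{F_1}\ge\frac{A_2}{A_1}\ge1+\frac1{4(1-\theta)},\qquad\phi^*\le4\delta-\frac\delta\theta.
\]
Consequently,
\[
\alpha-\phi^*\ge\delta\Bigl(\frac2\theta+\frac1{4\theta(1-\theta)}-4\Bigr)=\delta\,\frac{(4\theta-3)^2}{4\theta(1-\theta)}\ge0,
\]
which proves \eqref{eq:alpha}.

For $h\le R\le R^*$, define
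\[
\lambda_0(R)\triangleq\frac{F_2+\phi(R)+\rho_2R}{2F_2},\qquad
\lambda(R)\triangleq\max\{1-\nu,\lambda_0(R)\},\qquad
\beta(R)\triangleq(1-\lambda(R))F_1.
\]
By \eqref{eq:Rstar}, $\lambda(R)\le1$ and
\begin{equation}\label{eq:lam}
\lambda(R)F_2\ge\tfrac12F_2+\tfrac12\bigl(\phi(R)+\rho_2R\bigr)\ge\phi(R)+\rho_2R.
\end{equation}
We claim that, for all $w\in[0,1]$ and $h\le R\le R^*$,
\begin{equation}\label{eq:key}
(1+w)\alpha+(2-w)\beta(R)\ge\phi(R).
\end{equation}
If $\lambda(R)=1-\nu$, then $\alpha\ge\phi(R)$ by \eqref{eq:lam}, and \eqref{eq:key} follows. It thus suffices to prove \eqref{eq:key} with $\beta$ replaced by $\beta_0\triangleq(1-\lambda_0)F_1$. Both sides are then affine in $R$, so we need only check the end points. At $R=R^*$ the inequality follows from \eqref{eq:alpha}. At $R=h$ we have $\beta_0(h)=F_1(A_2-E)/(2F_2)$, and \eqref{eq:gap} gives
\[
2\alpha\beta_0(h)\ge\frac{\delta^2}{\theta(1-\theta)}\ge4\delta^2.
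\]
Since $(1+w)(2-w)\ge2$, the arithmetic-geometric mean inequality shows that the left-hand side of \eqref{eq:key} is at least $2\sqrt{2\alpha\beta_0(h)}\ge4\delta=\phi(h)$. This proves the claim.

\subsection{The assignment}

Put
\[
\tau=\min\{1,\rho_1\},\qquad s=\frac1{1+\tau},\qquad w=\frac\tau{\rho_1},\qquad\eta=\frac1{\rho_2}.
\]
Then $\frac12\le s<1$ and $\eta<\tau$, and at least one of $\tau$ and $w$ equals $1$. Let $z_1$ maximize $\sum_xQ_1(x)d_s(z,x)$ over $z\in\cX$, and let $z_2$ maximize $\sum_xQ_2(x)d_s(x,z)$. We claim that
\begin{equation}\label{eq:pads}
\sum_xQ_1(x)d_s(z_1,x)\ge F_1,\qquad(1+\tau)\sum_xQ_2(x)d_s(x,z_2)\ge2\tau F_2.
\end{equation}
Each maximum is at least the average of $d_s$ over two independent letters with distribution $Q_1$ or $Q_2$, respectively. The first inequality then follows from Lemma~\ref{lem:Phi}(a) if $\rho_1\ge1$, and from Lemma~\ref{lem:Phi}(b),(c) if $\rho_1<1$. For the second, H\"older's inequality gives $d_s\ge2(1-s)d$, and Lemma~\ref{lem:Phi}(a) applies because $\rho_2>1$.

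Identify the positions of a codeword with $[0,1)$.
\begin{itemize}
\item A \emph{lower} level, with $R_i\le R^*$, uses $Q_2$ on $[0,\lambda(R_i))$ and the constant letter $z_1$ elsewhere.
\item An \emph{upper} level, with $R_i>R^*$, uses the constant letter $z_2$ on $[0,1-\nu)$ and $Q_1$ elsewhere.
\end{itemize}
The points $1-\nu$ and $\lambda(R_i)$ cut $[0,1)$ into finitely many intervals. The variable $U$ indexes these intervals, and $P_U$ gives their lengths.

\subsection{All pairs of levels are good}

Two upper levels share $Q_1$ on a set of length $\nu$. For $R\ge R^*$ we have $\phi(R)+\rho_1R\le\phi^*+\rho_1R^*=\nu F_1$, so the pair is good by \eqref{eq:same}.

Two lower levels share $Q_2$ on a set of length $\mu=\min\{\lambda(R_i),\lambda(R_j)\}$. By \eqref{eq:Rstar} and \eqref{eq:lam},
\[
\mu F_2\ge\tfrac12(\phi_i+\rho_2R_i)+\tfrac12(\phi_j+\rho_2R_j),
\]
so the pair is good by Lemma~\ref{lem:Eij}(c).

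Finally, let $i$ be a lower level and $j$ an upper level, and write $\lambda=\lambda(R_i)$ and $\beta=\beta(R_i)$. By Lemma~\ref{lem:Eij}(b), the pair is good if
\begin{equation}\label{eq:need}
(1+\tau)\Delta_s\ge\tau\phi_i+R_i+\phi_j+\tau R_j.
\end{equation}
We bound $\Delta_s$ separately for each $u$. On $[0,1-\nu)$ and on $[\lambda,1)$ we use \eqref{eq:pads}. On $[1-\nu,\lambda)$ the compositions are $Q_2$ and $Q_1$. There we use Lemma~\ref{lem:Phi}(c) and the bound $\tau\Phi(1/\tau,Q_2)+\Phi(\tau,Q_1)\ge\eta F_2+wF_1$, which follows from Lemma~\ref{lem:Phi}(b). Therefore
\begin{align*}
(1+\tau)\Delta_s&\ge2\tau\alpha+(1+\tau)\beta+(\lambda+\nu-1)(\eta F_2+wF_1)\\
&=(2\tau-\eta)\alpha+(1+\tau-w)\beta+\eta\lambda F_2+w\nu F_1\\
&\ge(2\tau-\eta)\alpha+(1+\tau-w)\beta+\eta\phi_i+R_i+w\phi^*+\tau R^*,
\end{align*}
where the last step uses \eqref{eq:lam} and the definition of $\nu$. Since $\tau\le\rho_0$, we have $\phi_j+\tau R_j\le\phi^*+\tau R^*$. Also, $(1-w)\phi^*\le(1-w)\alpha$ by \eqref{eq:alpha}. Thus \eqref{eq:need} holds if
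\[
(2\tau-1+w-\eta)\alpha+(1+\tau-w)\beta\ge(\tau-\eta)\phi_i.
\]
Because $\tau=1$ or $w=1$, the left-hand side equals $\tau G-\eta\alpha$, where $G=(1+w)\alpha+(2-w)\beta\ge\alpha$. It is therefore at least $(\tau-\eta)G$, and $G\ge\phi_i$ by \eqref{eq:key}. All pairs are good, and so $\EM\ge E=\frac45\Gamma$.

\section{Proofs of Lemma~\ref{lem:ex} and Theorem~\ref{thm:conv}}\label{app:conv}

Throughout, $q$ is large enough that \eqref{eq:W} defines a channel, $q\ge4$, $P(0)\ge\frac12$ and $q^{-f_2}\le\frac12$. Then $W((a,b)|b)\ge q^{-\kappa}/4$ and $q^r\le|\cX_1|\le4q^r$.

\subsection{Proof of Lemma~\ref{lem:ex}(a) and (b)}

Let $Q_l$ be uniform on $\cX_l$, and recall that $\kappa(1+\rho_1)=1+f_1$. If $\rho_1\le1$, summing over the three kinds of outputs gives
\[
e^{-E_0(\rho_1,Q_1)}\le q^{-f_1}+q^{1-\kappa}|\cA|^{-\rho_1}+|\cX_1|^{-\rho_1}\le3q^{-f_1}.
\]
For distinct letters of $\cX_1$, $e^{-d}$ equals $q^{-f_1}+q^{1-\kappa}$ if their first components agree, and $q^{-f_1}$ otherwise. Hence, if $\rho_1\ge1$,
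\[
e^{-\Ex(\rho_1,Q_1)/\rho_1}\le|\cX_1|^{-1}+q^{-f_1/\rho_1}+|\cA|^{-1}q^{(1-\kappa)/\rho_1}\le3q^{-r}.
\]
Similarly, $e^{-\Ex(\rho_2,Q_2)/\rho_2}\le2/q$. Thus $F(\rho_l)\ge f_l\log q-O(1)$ for $l=1,2$. Since $\Es(\rho_0)\le(1+\rho_0)\log2$, part (a) follows.

Every $Q$ gives mass at least $\frac12$ to one of the groups. If this group is $\cX_1$, the sum defining $\Ex(\rho,Q)$ is at least $q^{-f_1/\rho}/4$. If it is $\cX_2$, the diagonal terms alone contribute at least $1/(4q)$. Hence
\[
\Ex(\rho)\le\max\{f_1,\rho\}\log q+\rho\log4.
\]
This bounds $\Er(0)=\Ex(1)$ as claimed, since $\kappa>1$. Keeping only the nonzero source letters gives $\Es(\rho)\ge[\rho-\rho_0]^+\log q$. Therefore $\Ex(\rho)-2\Es(\rho)\le\max\{\rho_0,f_1\}\log(4q)$ for all $\rho\ge1$, which bounds $\EJ^{\mathrm{ex},1}$. Finally, fix $\bar x\in\cX_1$. We have $d(x,\bar x)\le f_1\log q$ for $x\in\cX_1$, and $d(x,\bar x)\le\kappa\log q+\log2$ for $x\in\cX_2$. Choosing $\bar X=\bar x$ in $\Eex'(Q,0)$ completes part (b).

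\subsection{Proof of Lemma~\ref{lem:ex}(c)}

Consider any code with error probability $\epsilon$, and put $\mathsf E=-\log\epsilon/(n\log q)$. We write $x\lesssim y$ if $x\le y+O(1/\log q+1/n)$, where the constant depends only on $\rho_0,\rho_1,\rho_2$ and $r$. Let $\ell_0=\lceil(3n+1)/\log_2q\rceil$. As $k/n\to2$, we may assume that $n+\ell_0\le k\le3n$.

For $\ell=0,\dots,n$, consider the $q^{\ell+\ell_0}$ messages whose first $\ell+\ell_0$ letters are nonzero and whose other letters are zero. They are equiprobable, and each has probability at least $q^{-(1+\rho_0)(\ell+\ell_0)}2^{-k}$. The \emph{pattern} of a codeword is the set of positions at which it has a letter of $\cX_2$. There are $2^n$ patterns, so some subset $\cM_\ell$ of these messages has a common pattern $S_\ell$ and satisfies
\begin{equation}\label{eq:M}
|\cM_\ell|\ge2\cdot4^nq^\ell,\qquad\Pr\{\cM_\ell\}\ge q^{-\rho_0(\ell+\ell_0)}2^{-k-n}.
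\end{equation}

We use a counting argument of the kind that gives the Singleton bound. Suppose that there are $K\le|\cM_\ell|/2$ measures on $\mathcal Y^n$, each of mass at least $p$, such that the output distribution of every message in $\cM_\ell$ dominates one of them. If $m$ messages dominate the same measure, their conditional error probabilities sum to at least $(m-1)p$, because their decoding regions are disjoint. Hence $\epsilon\ge\frac12p\Pr\{\cM_\ell\}$, and by \eqref{eq:M},
\begin{equation}\label{eq:count}
\mathsf E\lesssim\rho_0\frac\ell n-\frac{\log p}{n\log q}.
\end{equation}

\emph{Errors within one set.} Choose $n_2$ positions in $S_\ell$ and $n_1$ positions outside it, with $n_2+rn_1\le\ell$. Restrict each output distribution to the event that all other positions are erased. The resulting measure depends only on the letters in the chosen positions, so $K\le q^{n_2}(4q^r)^{n_1}\le|\cM_\ell|/2$. Its mass is
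\[
p=q^{-f_2(|S_\ell|-n_2)-f_1(n-|S_\ell|-n_1)}.
\]
Write $R=\ell/n$ and $\lambda=|S_\ell|/n$. If $|S_\ell|\le\ell$, take $n_2=|S_\ell|$ and $n_1=\lfloor(\ell-|S_\ell|)/r\rfloor$. Then \eqref{eq:count} gives
\begin{equation}\label{eq:high}
\mathsf E+(\rho_1-\rho_0)R\lesssim f_1-(f_1-\rho_1)\lambda.
\end{equation}
If $|S_\ell|>\ell$, take $n_2=\ell$ and $n_1=0$ to obtain
\begin{equation}\label{eq:low}
\mathsf E+(\rho_2-\rho_0)R\lesssim f_2-(f_2-f_1)(1-\lambda).
\end{equation}

If $S_0$ is empty, then \eqref{eq:high} gives $\mathsf E\lesssim f_1$. Otherwise, since $|S_n|\le n$, there is an $\ell<n$ with $|S_\ell|>\ell$ and $|S_{\ell+1}|\le\ell+1$. Fix this $\ell$, and put
\[
R=\ell/n,\qquad\lambda_+=|S_\ell|/n,\qquad\lambda_-=|S_{\ell+1}|/n.
\]
Then \eqref{eq:high} holds with $\lambda=\lambda_-$, and \eqref{eq:low} holds with $\lambda=\lambda_+$.

\emph{Errors between the two sets.} Let $J$ be the symmetric difference of $S_\ell$ and $S_{\ell+1}$. For any message in $\cM_\ell\cup\cM_{\ell+1}$, the probability that all positions outside $J$ are erased is at least
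\[
p_0\triangleq q^{-n(f_2\lambda_-+f_1(1-\lambda_+))}.
\]
The \emph{trace} of a codeword records, at each position of $J$, its letter $b$ if that letter is in $\cX_2$, and the component $a$ if the letter is $(a,a')\in\cX_1$. There are two cases.

Suppose first that in one of $\cM_\ell$ and $\cM_{\ell+1}$ the number of distinct traces is at most half the number of messages. Restrict the output distributions of this set to the event that the positions outside $J$ are erased and the outputs on $J$ lie in $\cA\times\cB$. The resulting measure depends only on the trace, and its mass is at least $p_0q^{(1-\kappa)n}$. By \eqref{eq:count} and $R\le1$,
\begin{equation}\label{eq:cross}
\mathsf E+(1-\rho_0)R\lesssim\kappa+f_2\lambda_-+f_1(1-\lambda_+).
\end{equation}

Otherwise, each of the two sets contains $q^\ell$ messages with distinct traces. To a pair of such messages, one from each set, associate the output that is erased outside $J$ and equals $(a,b)$ at each position of $J$. Here $a$ is supplied by one trace and $b$ by the other. The $q^{2\ell}$ outputs obtained in this way are distinct. Each has probability at least $p_0(q^{-\kappa}/4)^n$ under both messages of its pair, and it is decoded wrongly for at least one of them. Hence
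\[
\epsilon\ge q^{2\ell}\,q^{-(1+\rho_0)(\ell+1+\ell_0)}\,2^{-k}\,p_0\,q^{-\kappa n}\,4^{-n},
\]
which again gives \eqref{eq:cross}.

For fixed $q$, apply these bounds to codes whose exponent approaches $\EJ$. Let $n\to\infty$ and then $q\to\infty$ along subsequences on which $\mathsf E$ tends to $\hat E$, the same alternative holds, and $(R,\lambda_-,\lambda_+)$ converges. Either $\hat E\le f_1$, or \eqref{eq:high}, \eqref{eq:low} and \eqref{eq:cross} become \eqref{eq:c1}--\eqref{eq:c3}. This proves part (c).

\subsection{Proof of Theorem~\ref{thm:conv}}

Let $0<\rho_1<\rho_2$ and $\rho_1\rho_2>1$. In the system of Section~\ref{sec:ex}, put
\[
\omega_1=\frac{f_2}{f_1-\rho_1},\qquad\omega_2=\frac{f_1}{f_2-f_1},\qquad\Omega=\omega_1+\omega_2+1,
\]
and choose the source parameter
\[
\rho_0=\frac{\omega_1\rho_1+\omega_2\rho_2+1}\Omega<\rho_2.
\]
Add \eqref{eq:c1}--\eqref{eq:c3} with weights $\omega_1$, $\omega_2$ and $1$. The terms in $R$, $\lambda_-$ and $\lambda_+$ cancel, leaving $\Omega\hat E\le\omega_1f_1+\omega_2f_2+\kappa$. Since $L$ is affine, $\Omega L(\rho_0)=\omega_1f_1+\omega_2f_2+L(1)$. Lemma~\ref{lem:ex}(c) thus yields
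\begin{equation}\label{eq:final}
\hat E\le\max\Bigl\{f_1,\ L(\rho_0)-\frac{L(1)-\kappa}\Omega\Bigr\}.
\end{equation}
A direct calculation gives
\begin{equation}\label{eq:defect}
L(1)-\kappa=(f_1-\rho_1)\Bigl(\frac{\rho_2-1}{\rho_2-\rho_1}-\frac1{1+\rho_1}\Bigr)=\frac{(f_1-\rho_1)(\rho_1\rho_2-1)}{(\rho_2-\rho_1)(1+\rho_1)}>0.
\end{equation}

(a) As $r$ increases to $\rho_2/\rho_1$, $\omega_2\to\infty$ while $\omega_1$ stays bounded. We can therefore choose $r$ so that $\rho_0>\rho_1$. Then $L(\rho_0)>f_1$, and \eqref{eq:final} and \eqref{eq:defect} give $\hat E<L(\rho_0)$. By Lemma~\ref{lem:ex}(a), $\EJ<\Gamma(\rho_1,\rho_2,\theta)$ for all large $q$, where $\theta=(\rho_2-\rho_0)/(\rho_2-\rho_1)$.

(b) Take $\rho_1=r=m$ and $\rho_2=2m^2$. Then $f_1=m^2$, $f_2=2m^2$, $\kappa\le m$, $\omega_1=2m/(m-1)$ and $\omega_2=1$. As $m\to\infty$,
\[
\Omega\to4,\qquad\frac{\rho_0}{m^2}\to\frac12,\qquad\frac{L(\rho_0)}{m^2}\to\frac54,\qquad\frac{L(1)-\kappa}{\Omega m^2}\to\frac14.
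\]
By \eqref{eq:final}, $\hat E<\gamma L(\rho_0)$ for large $m$. Since $\rho_1\ge1$, for every $R$ we have
\[
e(R)+\Eex(R)\ge\rho_0R-t\Es(\rho_0)+\theta\bigl(F(\rho_1)-\rho_1R\bigr)+(1-\theta)\bigl(F(\rho_2)-\rho_2R\bigr)=\Gamma(\rho_1,\rho_2,\theta).
\]
Fixing such an $m$ and taking $q$ large, Lemma~\ref{lem:ex}(a) completes the proof.

\begin{thebibliography}{12}

\bibitem{Csis80}
I.~Csisz\'ar, ``Joint source-channel error exponent,'' \emph{Probl. Control Inf. Theory}, vol.~9, pp.~315--328, 1980.

\bibitem{Zhong06}
Y.~Zhong, F.~Alajaji, and L.~L. Campbell, ``On the joint source-channel coding error exponent for discrete memoryless systems,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, no.~4, pp.~1450--1468, 2006.

\bibitem{Tauste14}
A.~Tauste Campo, G.~Vazquez-Vilar, A.~Guill\'en i F\`abregas, T.~Koch, and A.~Martinez, ``A derivation of the source-channel error exponent using non-identical product distributions,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~6, pp.~3209--3217, 2014, arXiv:1303.6249.

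\bibitem{Csis82}
I.~Csisz\'ar, ``On the error exponent of source-channel transmission with a distortion threshold,'' \emph{IEEE Trans. Inf. Theory}, vol.~28, no.~6, pp.~823--828, 1982.

\bibitem{Moeini25}
S.~A. Moeini and A.~Guill\'en i F\`abregas, ``Class-based expurgation attains Csisz\'ar's expurgated source-channel exponent,'' arXiv:2507.03481, 2025.

\bibitem{Scarlett17}
J.~Scarlett, A.~Martinez, and A.~Guill\'en i F\`abregas, ``Expurgated joint source-channel coding bounds and error exponents,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2017.

\bibitem{Gall68}
R.~G. Gallager, \emph{Information Theory and Reliable Communication}. New York: Wiley, 1968.

\bibitem{Moeini26}
S.~A. Moeini and A.~Guill\'en i F\`abregas, ``Random Gilbert-Varshamov codes for joint source-channel coding,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2026.

\bibitem{Rock70}
R.~T. Rockafellar, \emph{Convex Analysis}. Princeton, NJ: Princeton Univ. Press, 1970.

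\bibitem{CK81}
I.~Csisz\'ar and J.~K\"orner, ``Graph decomposition: A new key to coding theorems,'' \emph{IEEE Trans. Inf. Theory}, vol.~27, no.~1, pp.~5--12, 1981.

\bibitem{Shkel15}
Y.~Y. Shkel, V.~Y.~F. Tan, and S.~C. Draper, ``Unequal message protection: Asymptotic and non-asymptotic tradeoffs,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, 2015, arXiv:1405.0891.

\bibitem{CK11}
I.~Csisz\'ar and J.~K\"orner, \emph{Information Theory: Coding Theorems for Discrete Memoryless Systems}, 2nd~ed. Cambridge: Cambridge Univ. Press, 2011.

\end{thebibliography}

\end{document}
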